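\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=26mm,vmargin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\hj}{{\hat\jmath}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\av}{av}
\title{Sharp bounds and periodic profiles for cyclic Lane--Emden systems on the whole Serrin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study isolated singularities of $0\le\Q_i[w_i]\le w_{i+1}^{q_i}$ without
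symmetry assumptions. The cycle has any length, each $\Q_i$ is its own
$p$-Laplace or $k$-Hessian operator, and the powers lie anywhere on the Serrin
boundary. We determine the optimal joint logarithmic constraint on singular
solutions without point masses. This extends a theorem of Ma and Zang for two
components with one operator and equal powers. For two components we also obtain
optimal pointwise bounds on the critical curve left open by Ghergu, Taliaferro and
Verbitsky. For exact systems, all singular solutions have the same leading term
when at most four components are critical. With five this can fail, and the
normalized solution can oscillate periodically in $\log\log(1/|x|)$. We find the
exact threshold for this oscillation in symmetric systems.
\end{abstract}

\section{Introduction}

A positive singular solution of $-\Delta w=w^{n/(n-2)}$ in a punctured ball is
smaller than the fundamental solution by a power of a logarithm, with a universal
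coefficient found by Aviles~\cite{Av}. Ma and Zang~\cite[Theorem~1.1]{MZ} recently
proved a sharp version of this fact for a pair of coupled $p$-Laplace or
$k$-Hessian inequalities. Their theorem concerns a single point of the Serrin
curve, where the two powers agree and both components have the scale of the
fundamental solution.

We consider the upper inequalities
\begin{equation}\label{upper}
 0\le\Q_i[w_i]\le w_{i+1}^{q_i}\quad\text{in }B_1\setminus\{0\}\subset\R^n,
 \qquad i\in\mathbb Z/N\mathbb Z,
\end{equation}
and the exact system
\begin{equation}\label{exact}
 \Q_i[w_i]=w_{i+1}^{q_i}\quad\text{in }B_1\setminus\{0\},
\end{equation}
for any $N\ge1$, for operators that may vary with $i$, and at every point of the
Serrin boundary. Two features appear that are absent at the symmetric point.
Some components may have a natural scale below that of their fundamental
solution, and the exact system need not have a universal leading term.

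\subsection{The operators and the critical components}

Each operator is one of
\[
 (a,\kappa,d)=
 \begin{cases}
 \bigl(p-1,\frac{n-p}{p-1},1\bigr),&\Q[w]=-\Delta_pw,\quad 1<p<n,\\[4pt]
 \bigl(k,\frac{n-2k}k,\frac1k\binom{n-1}{k-1}\bigr),
 &\Q[w]=\sigma_k(D^2(-w)),\quad 1\le k<n/2.
 \end{cases}
\]
Put $\ell=n-a\kappa$, so that $\ell=p$ or $\ell=2k$. Parameters of $\Q_i$ carry
the index $i$. We write $L(r)=\log(1/r)$ and $\omega=|\Sph|$.

We call $w$ \emph{superharmonic} for $\Q$ if $w$ is $p$-superharmonic,
respectively if $-w$ is $k$-convex. Its Riesz or Hessian measure is $\mu[w]$.
A \emph{solution} consists of positive continuous superharmonic functions on the
punctured ball whose measures have densities $f_i=\Q_i[w_i]$ satisfying the
system almost everywhere. This class contains the one used in~\cite{MZ}. Each
$w_i$ has a superharmonic extension to $B_1$, with measure $\mu_i$, and we set
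\[
 b_i=\kappa_i^{-1}\bigl(\mu_i(\{0\})/(\omega d_i)\bigr)^{1/a_i}.
\]
The singularity is \emph{removable} if the extensions form a continuous solution
in $B_1$.

Let $q_i>0$ and $\prod q_i>\prod a_i$. The scaling exponents $\alpha_i>0$ are the
unique solution of $q_i\alpha_{i+1}=a_i\alpha_i+\ell_i$. Throughout the paper the
powers lie on the \emph{Serrin boundary}
\[
 \max_i\alpha_i/\kappa_i=1 .
\]
Indices in $I=\{i:\alpha_i=\kappa_i\}$ are \emph{critical}, and $\nu=|I|$. The number
\[
 h_i=a_i(\kappa_i-\alpha_i)=n-q_i\alpha_{i+1}\ge0
\]
vanishes exactly on $I$. Define positive numbers $\beta_i,\rho_i,c_i,K_i$ by
\begin{equation}\label{constants}
 \begin{gathered}
 \rho_i=a_i\beta_i,\qquad
 (q_i\beta_{i+1},\,c_i)=
 \begin{cases}(\rho_i+1,\,\rho_i),&i\in I,\\(\rho_i,\,h_i),&i\notin I,\end{cases}\\
 K_{i+1}^{q_i}=c_id_i(\alpha_iK_i)^{a_i}.
 \end{gathered}
\end{equation}
The recursions for $\beta_i$ and $\log K_i$, like the one for $\alpha_i$, are
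uniquely solvable because $\prod a_i/q_i<1$. The normalized components are
\[
 U_i(x)=K_i^{-1}|x|^{\alpha_i}L(|x|)^{\beta_i}w_i(x).
\]

\subsection{Background}

The scalar inequality was treated by Taliaferro~\cite{Ta} for the Laplacian and by
Ma and Zang~\cite{MZ1} for the $p$-Laplacian. The scalar logarithmic limit is due
to Xu and Yang~\cite{XY} and Ma and Zang~\cite{MZ2} for the $p$-Laplacian, and to
Ma and Zang~\cite{MZH} for Hessian equations. For earlier results on exact systems
of two Laplace equations, including the radial results of Garc\'ia-Huidobro and
Yarur, see Bidaut-V\'eron~\cite{BV} and \cite[Section~1.2]{MZ}.

The closest work is~\cite{MZ}, where $N=2$ and $\Q_1=\Q_2$. It classifies
\eqref{upper} for $q_1=q_2=n/\kappa$, and \eqref{exact} along the whole curve.
Its treatment of unequal powers compares $w_2$ with a power of $w_1$, which uses
the equality in \eqref{exact}. It also gives second-order expansions for the
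symmetric exact system, which we do not extend here.

For two Laplace inequalities with $q_1\ge q_2$ and $q_1>n/(n-2)$, Ghergu,
Taliaferro and Verbitsky~\cite[Theorems~3.2--3.4]{GTV} found optimal pointwise
bounds strictly below the curve
\begin{equation}\label{curve}
 q_2=\frac2{n-2}+\frac n{(n-2)q_1},
\end{equation}
and showed that there are no bounds strictly above it. The curve itself, their
set $D$, is the nonsymmetric part of the Serrin boundary and is not covered by
their results.

\subsection{Source masses and the reduced flow}

For an index $j$, let $\hj$ be the first critical index among $j,j+1,\dots$.
For $i\in I$, let $i^+$ be the next critical index after $i$ in the cycle, and put
$m_i=(\rho_i+1)/\rho_{i^+}$. We shall eliminate the noncritical components and
compare the masses $\mu_i(B_r)$, $i\in I$, with the flow
\begin{equation}\label{flow}
 \dot X_i=\rho_iX_{i^+}^{m_i},\qquad i\in I.
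\end{equation}
Each initial point $A\in\mathcal O=[0,\infty)^I\setminus\{0\}$ has a finite
blow-up time $T(A)$ (Lemma~\ref{time}). Set
\[
 \mathcal D=\bigl\{A\in\mathcal O:\ T\bigl((A_i^{a_i})_{i\in I}\bigr)\le1\bigr\}.
\]
If $\nu=1$, then $\mathcal D=[1,\infty)$.

\subsection{Main results}

We say that a positive function is asymptotically radial if the ratio of its
maximum to its minimum on $\partial B_r$ tends to $1$ as $r\to0$.

\begin{theorem}\label{main}
Let $(w_i)$ solve \eqref{upper}, with $b_j=0$ for every $j\notin I$. Then
$w_i=O(|x|^{-\alpha_i})$ and $|x|^{\kappa_i}w_i\to b_i$ for all $i$, and
$\sum_{i\in I}U_i^{s/\beta_i}$ is asymptotically radial for every $s>0$.
The solution is of precisely one of three types:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item the singularity is removable;
\item $b_i>0$ for some $i\in I$;
\item all $b_i$ vanish, all $N$ components tend to infinity at $0$, and
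\begin{gather}
 \limsup_{x\to0}T\bigl((U_i(x)^{a_i})_{i\in I}\bigr)\le1,\label{constraint}\\
 U_j^{1/\beta_j}\le U_\hj^{1/\beta_\hj}
 +o\Bigl(\max_{i\in I}U_i^{1/\beta_i}\Bigr)\qquad(j\notin I),\label{slaved}\\
 \liminf_{x\to0}\max_{i\in I}U_i\ge1,\qquad
 \limsup_{x\to0}U_i\ge1\quad(i\in I).\label{bounds}
\end{gather}
If $\nu\le2$, then also $\limsup_{x\to0}\min_{i\in I}U_i\ge1$.
\end{enumerate}
These bounds are sharp. In case \textup{(iii)} all finite cluster points of
$(U_i)_{i\in I}$ at $0$ lie in $\mathcal D$, and for one smooth radial solution
they fill $\mathcal D$.
\end{theorem}

Thus $\liminf G((U_i)_{i\in I})\ge\min_{\mathcal D}G$ in case (iii), with optimal
constant, for every continuous $G$ that tends to infinity at infinity.
Theorem~1.1 of~\cite{MZ} is the case $N=2$, $\Q_1=\Q_2$, $q_1=q_2$, with
$G(A)=A_1+A_2$. There both indices are critical, so the hypothesis on $b_j$ is
empty. On the rest of that curve, with $q_1>q_2$, we have $I=\{1\}$. In case (iii),
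$w_1$ is then asymptotically radial and obeys the sharp bound
\[
 \liminf_{x\to0}|x|^\kappa L(|x|)^{a/(q_1q_2-a^2)}w_1(x)\ge K_1 .
\]

The hypothesis on noncritical point masses is necessary. The next theorem
describes what remains true without it. Put $\gamma_i=0$ for $i\in I$ and, going
backwards along the cycle,
\begin{equation}\label{Lambda}
 \gamma_j=\kappa_j\max\{1,q_j\gamma_{j+1}/n\}\quad(j\notin I),\qquad
 \Lambda=\max_j\gamma_j/\alpha_j .
\end{equation}

\begin{theorem}\label{pointwise}
Let $\nu<N$, so that $\Lambda>1$. Every solution of \eqref{upper} satisfies
$w_i=O(|x|^{-\Lambda\alpha_i})$, with $o$ in place of $O$ for $i\in I$.
If $N=2$ and $I=\{1\}$, then
\begin{equation}\label{twobounds}
 w_1(x)=o\bigl(|x|^{-\kappa_1\kappa_2q_1/n}\bigr),\qquad
 |x|^{\kappa_2}w_2(x)\to b_2 .
\end{equation}
In this case, for every positive $\psi$ with $\psi(0+)=0$, some solution has
$w_1\ne O(\psi(|x|)|x|^{-\kappa_1\kappa_2q_1/n})$.
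\end{theorem}

Constant factors on the right of \eqref{upper} can be removed by multiplying the
components by constants. So \eqref{twobounds} answers \cite[Question~1]{GTV} on
the curve \eqref{curve}.

\begin{theorem}\label{universal}
A nonremovable solution of \eqref{exact} has no point masses, satisfies
$T((U_i^{a_i})_{i\in I})\to1$, and has $U_j\asymp1$ near $0$ for all $j$. If
\begin{equation}\label{spectral}
 \nu\le4\qquad\text{or}\qquad
 \cos\frac{2\pi}\nu\le\min_{i\in I}\frac{\rho_i}{1+\rho_i},
\end{equation}
then $U_j(x)\to1$ as $x\to0$ for all $j$. A smooth radial solution with all
$U_j\to1$ exists whether or not \eqref{spectral} holds.
\end{theorem}

\begin{theorem}\label{periodic}
Suppose that the numbers $\rho_i$, $i\in I$, are equal and that \eqref{spectral}
fails. Then \eqref{exact} has a smooth radial solution with
\[
 U_j(x)=\Phi_j\bigl(\log L(|x|)\bigr)+O\bigl(L(|x|)^{-\eta}\bigr)
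 \quad\text{for all }j,
\]
where $\eta>0$ and each $\Phi_j$ is positive, periodic and nonconstant.
\end{theorem}

For $N\ge2$ copies of one operator with all $q_i=n/\kappa$, we have $\nu=N$ and
$\rho_i/(1+\rho_i)=1-\ell/n$. The leading term is therefore universal
\emph{if and only if}
\[
 2n\sin^2(\pi/N)\ge\ell .
\]
For example, the analogue of Aviles' theorem for $-\Delta w_i=w_{i+1}^3$ in
dimension three is true for $N\le5$ and false for $N\ge6$. Taking $N=5$ and $p$
close to $n$ shows that the number $4$ in \eqref{spectral} is optimal.

For unequal $\rho_i$ we prove only that \eqref{spectral} is sufficient. We do not
list all limiting profiles when it fails, and we prove optimality of $\Lambda$
only for $N=2$.

\subsection{Proof strategy and organization}

We take from~\cite{MZ} the plan of combining doubling with Wolff potentials,
describing the components by their source masses, expressing the constraint by
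a blow-up time, and building radial examples in stages. The radial comparison
function used there is built from the sum of the masses and needs a common
homogeneity. We replace it by a weighted envelope of the critical masses.

Section~\ref{sec:bounds} carries weak-type estimates along the noncritical indices
and proves Theorem~\ref{pointwise}. Section~\ref{sec:mass} reduces the zero-mass
case to differential inequalities. Section~\ref{sec:constraint} derives
\eqref{constraint} by order comparison, without differentiating $T$.
Section~\ref{sec:radial} constructs radial solutions.

Section~\ref{sec:exact} treats exact systems. Logarithmic derivatives, as
in~\cite{BG}, turn the reduced equations into a Lotka--Volterra system. Our
Lyapunov function is a weighted form of the classical one for the hypercycle
\cite[Chapter~12]{HS}, which also loses stability at five species. As for the
hypercycle~\cite{HMS}, periodic orbits come from the theorem of Mallet-Paret and
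Smith~\cite{MPS}. Log-periodic blow-up is also known for ordinary Emden--Fowler
equations of high order~\cite{Ko,AV}.

\section{Potential estimates and pointwise bounds}\label{sec:bounds}

\subsection{Superharmonic functions}

Fix one operator and write
$\W^R\mu(x)=\int_0^R\bigl(s^{-a\kappa}\mu(B_s(x))\bigr)^{1/a}\dd s/s$.
We use the following known facts.
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item A nonnegative superharmonic function on a punctured ball becomes
superharmonic on the ball on setting $w(0)=\liminf_{x\to0}w(x)$. Its measure is
locally finite, and the strong minimum principle holds
(\cite[Chapter~7]{HKM}, \cite{KM92}, \cite[Lemma~2.4]{MZH}).
\item If $w\ge0$ is superharmonic in $B_{3R}(x)$, then \cite{KM94,La}
\[
 c\W^{R/8}\mu[w](x)\le w(x)\le C\inf_{B_R(x)}w+C\W^{2R}\mu[w](x).
\]
\item If $v,w$ are continuous and superharmonic near a closed annulus, and
$\mu[v]\le\mu[w]$ in it, then $v-w$ attains its maximum on the boundary
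\cite{HKM,TW1}.
\item If nonnegative superharmonic functions converge almost everywhere to a
superharmonic function, their measures converge weakly to its measure
\cite{TW2,TW4}.
\item A nonnegative superharmonic function with zero measure in
$\R^n\setminus\{0\}$ has the form $b|x|^{-\kappa}+b'$
(\cite[Theorem~2.2]{KV}, \cite[Theorem~5.3]{MZ1}, \cite[Theorem~4.5]{TW3},
\cite[Theorem~1.1]{MZH}). Its measure in $\R^n$ is $\omega d(\kappa b)^a\delta_0$.
\item Let $V$ be radial and $C^1$, with $V'\le0$. If its flux
$F=r^{a\kappa}(-rV')^a$ is nondecreasing and locally Lipschitz, then $V$ is
superharmonic and $\Q[V]=d\,r^{1-n}F'$ (for the Hessian case see
\cite[Lemma~3.2]{MZ}).
\end{enumerate}
From now on $k$ is a sequence index. The first lemma is Hedberg's splitting
argument~\cite{He}.

\begin{lemma}\label{hedberg}
Let $0<\alpha\le\kappa$ and $\sigma=a\alpha+\ell$. If
$\mu(B_s(x))\le\min\{As^{n-\sigma},Hs^n\}$ for $s<R$, then
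\begin{equation}\label{hed}
 \W^R\mu(x)\le CA^{\ell/(a\sigma)}H^{\alpha/\sigma}.
\end{equation}
Consequently $\|\W^\infty\mu\|_{L^{n/\kappa,\infty}}\le C\mu(\R^n)^{1/a}$. If
$\alpha<\kappa$ and $0\le f\in L^{n/\sigma,\infty}$, then
$\W^\infty(f\dd x)\in L^{n/\alpha,\infty}$.
\end{lemma}
\begin{proof}
We have $s^{-a\kappa}\mu(B_s(x))\le\min\{As^{-a\alpha},Hs^\ell\}$. Splitting the
integral at $s^\sigma=A/H$ gives \eqref{hed}. Now take $A=\mu(\R^n)$ or
$A=C\|f\|_{L^{n/\sigma,\infty}}$, and let $H$ be a multiple of the
Hardy--Littlewood maximal function. This function belongs to
$L^{n/\sigma,\infty}$, with quasinorm at most $CA$.
\end{proof}

Let $W$ be bounded and superharmonic in $B_{7s}(y)$. Apply (P2) to
$W-\inf_{B_{7s}(y)}W$ at points of $B_s(y)$, with $R=2s$. The infimum term is at
most $\osc_{B_{7s}(y)}W-\osc_{B_s(y)}W$. Hence, as in \cite[Section~2.2]{MZ},
\begin{equation}\label{osc}
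 \osc_{B_s(y)}W\le\vartheta\osc_{B_{7s}(y)}W+\sup_{B_s(y)}\W^{4s}\mu[W]
\end{equation}
for a fixed $\vartheta<1$. By (P2) and \eqref{osc}, a superharmonic function with
locally bounded density is continuous.

\begin{lemma}\label{tangent}
Let $W_k\ge0$ be superharmonic on balls exhausting $\R^n$, and continuous away
from $0$. Suppose that $\mu[W_k](B_R)\to\omega d(\kappa b)^a$ for each $R>0$ and
that, locally uniformly in $y\ne0$,
\[
 |y|^\kappa W_k(y)\le C+o(1),\qquad \W^{|y|/2}\mu[W_k](y)\to0 .
\]
Then $W_k\to b|y|^{-\kappa}$ locally uniformly in $\R^n\setminus\{0\}$.
\end{lemma}
\begin{proof}
Iterating \eqref{osc} on a compact subset of $\R^n\setminus\{0\}$ gives
$\osc_{B_s(y)}W_k\le Cs^\eta+o(1)$ for some $\eta>0$, uniformly in small $s$.
Every subsequence therefore has a further subsequence converging locally uniformly
to a superharmonic $W\le C|y|^{-\kappa}$. By (P1) and (P4),
$\mu[W]=\omega d(\kappa b)^a\delta_0$. Now apply (P5).
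\end{proof}

\subsection{Natural scales and fundamental coefficients}

Both systems are invariant under $w_i\mapsto\lambda^{\alpha_i}w_i(\lambda\,\cdot)$,
and so are the conclusions of our theorems. We may thus assume that a given
solution is defined in $B_{10}\setminus\{0\}$. Write $\W_i$ for the potential of
$\Q_i$. For $|x|=r\le1$ and $s\ge r/2$ we have $B_s(x)\subset B_{3s}$, so (P2)
with $R=2$ gives
\begin{equation}\label{split}
 w_i(x)\le C+C\int_r^1\Bigl(\frac{\mu_i(B_s)}{s^{a_i\kappa_i}}\Bigr)^{1/a_i}
 \frac{\dd s}s+C\W_i^{r/2}\mu_i(x).
\end{equation}

\begin{proposition}\label{scale}
Let $(w_i)$ solve \eqref{upper}.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $\nu<N$, then $w_i=O(|x|^{-\Lambda\alpha_i})$, with $o$ for $i\in I$.
\item If $b_j=0$ for all $j\notin I$, then $w_i=O(|x|^{-\alpha_i})$ and
$|x|^{\kappa_i}w_i\to b_i$ for all $i$.
\end{enumerate}
\end{proposition}
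\begin{proof}
In case (b), replace \eqref{Lambda} by $\gamma_j=0$ for all $j$ and $\Lambda=1$.

\smallskip\noindent\emph{Step 1: weak-type bounds.} We claim that, near $0$,
\begin{equation}\label{weak}
 w_j\le C|x|^{-\gamma_j}+g_j,\qquad 0\le g_j\in L^{n/\alpha_j,\infty}.
\end{equation}
For $j\in I$ this follows from (P2) and Lemma~\ref{hedberg}. Let $j\notin I$ and
assume \eqref{weak} for $j+1$. On a small ball write $\mu_j=\mu'+\mu''$, where
$\mu'$ has density at most $Cg_{j+1}^{q_j}$, and $\mu''$ is finite with density at
most $C|x|^{-q_j\gamma_{j+1}}$ away from $0$. Since
$q_j\alpha_{j+1}=a_j\alpha_j+\ell_j$, Lemma~\ref{hedberg} gives
$\W_j^\infty\mu'\in L^{n/\alpha_j,\infty}$. In case (b), $\mu''$ has bounded
density and hence bounded potential. In case (a), the radii above $|x|/2$
contribute at most $C|x|^{-\kappa_j}$ to $\W_j^\infty\mu''(x)$. By \eqref{hed} with
$\alpha=\kappa_j$, the smaller radii contribute at most
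$C|x|^{-\kappa_jq_j\gamma_{j+1}/n}$. Thus (P2) gives \eqref{weak} for $j$.

\smallskip\noindent\emph{Step 2: bounded rescalings vanish.} Let $x_k\to0$ and
$\lambda_k=o(|x_k|)$. Suppose that the solutions
$W_{i,k}(y)=\lambda_k^{\alpha_i}w_i(x_k+\lambda_ky)$ are locally uniformly bounded
as $k\to\infty$. We show that $W_{i,k}\to0$ locally uniformly for $i\in I$, and
for all $i$ if $\lambda_k=o(|x_k|^\Lambda)$.

Suppose that an index $i$ satisfies
\begin{equation}\label{two}
 \Q_i[W_{i,k}]\to0\ \text{ in }L^1_{\rm loc},\qquad
 \lambda_k^{\alpha_i}|x_k|^{-\gamma_i}\to0 .
\end{equation}
The quasinorm of $g_i$ is invariant under the rescaling, so
$\inf_{B_R(y)}W_{i,k}\le CR^{-\alpha_i}+o(1)$ for fixed $R$. The densities are
locally bounded, so the potential in (P2) tends to zero by \eqref{hed}. Both
estimates are locally uniform in $y$. Letting $k\to\infty$ and then $R\to\infty$
gives $W_{i,k}\to0$.

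For $i\in I$, condition \eqref{two} holds because $\gamma_i=0$,
$\Q_i[W_{i,k}]=\lambda_k^nf_i(x_k+\lambda_k\,\cdot)$, and $f_i$ is integrable near
$0$. If $\lambda_k=o(|x_k|^\Lambda)$, the second part of \eqref{two} holds for
every $i$, and the first follows from $W_{i+1,k}\to0$. Backward induction
completes this step.

\smallskip\noindent\emph{Step 3: doubling.} Put $M=\max_iw_i^{1/\alpha_i}$ and
suppose that $|z_k|^\Lambda M(z_k)>4k$ for some $z_k\to0$. The doubling lemma
\cite[Lemma~5.1]{PQS} gives $x_k\in B_{|z_k|/2}(z_k)$ such that
$M(x_k)\ge M(z_k)$ and $M\le2M(x_k)$ on $B_{k/M(x_k)}(x_k)$. Step~2 with
$\lambda_k=1/M(x_k)$ contradicts $\max_iW_{i,k}(0)=1$. Hence
$M=O(|x|^{-\Lambda})$. In case (a), Step~2 now applies to any $x_k\to0$ with
$\lambda_k=|x_k|^\Lambda$, and gives the $o$ estimate.

In case (b), let $i\in I$ and $r_k\to0$. On compact annuli, the densities of
$r_k^{\kappa_i}w_i(r_k\,\cdot)$ are bounded and tend to zero in $L^1$. By
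\eqref{hed} and Lemma~\ref{tangent}, $|x|^{\kappa_i}w_i\to b_i$. For $i\notin I$
this limit follows from $\alpha_i<\kappa_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Only the case $N=2$, $I=\{1\}$ remains. Here
$\Lambda=\kappa_2/\alpha_2=\kappa_2q_1/n$, which gives the bound on $w_1$. With
$\sigma=q_2\kappa_1<n$, we have $f_2\in L^{n/\sigma,\infty}$ near $0$ and
$f_2=o(|x|^{-\Lambda\sigma})$. Hence \eqref{hed} with $\alpha=\alpha_2$ gives
$\W_2^{|x|/2}\mu_2(x)=o(|x|^{-\kappa_2})$. Lemma~\ref{tangent}, applied to
$r_k^{\kappa_2}w_2(r_k\,\cdot)$, gives the limit in \eqref{twobounds}.

For optimality we place sources on small balls, as in~\cite{GTV}. Let
$w_2=|x|^{-\kappa_2}$, and choose small $x_k\ne0$ with $|x_{k+1}|\le|x_k|/4$ and
$k\psi(|x_k|)\le2^{-k\ell_1/(na_1)}$. Define $H_k=(2|x_k|)^{-n\Lambda}$ and
$H_ks_k^n=2^{-k}$. Since $\Lambda>1$, we may assume $s_k\le|x_k|/2$. Then
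$f=\sum_kH_k\one_{B_{s_k}(x_k)}$ is integrable, compactly supported in $B_1$, and
at most $w_2^{q_1}$. Every finite nonnegative measure with compact support in
$B_1$ is the measure of a positive superharmonic function
(\cite{KM92}, \cite[Section~8]{TW2}). Let $w_1$ be such a function for $f\dd x$.
It is continuous away from $0$, and (P2) gives
\[
 w_1(x_k)\ge c(H_ks_k^{\ell_1})^{1/a_1}
 \ge c'2^{-k\ell_1/(na_1)}|x_k|^{-\Lambda\kappa_1}
 \ge c'k\,\psi(|x_k|)|x_k|^{-\Lambda\kappa_1}.\qedhere
\]
\end{proof}

\section{Critical source masses and asymptotic radiality}\label{sec:mass}

In this section $(w_i)$ solves \eqref{upper} and all $b_i$ vanish. For $t\ge0$ put
\[
 u_i(t,\theta)=\frac{w_i(e^{-t}\theta)}{K_ie^{\alpha_it}},\qquad
 \bar u_i=\max_\theta u_i,\qquad
 P_i(t)=\frac{e^{h_it}\mu_i(B_{e^{-t}})}{\omega d_i(\alpha_iK_i)^{a_i}},\qquad
 J=\max_{i\in I}P_i^{1/\rho_i}.
\]
The function $J$ is continuous and nonincreasing, and tends to zero. Let $\av$
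denote the mean over $\Sph$. By \eqref{constants}, almost everywhere,
\begin{equation}\label{mass}
 0\le h_iP_i-P_i'\le c_i\av u_{i+1}^{q_i},
\end{equation}
with equality on the right for \eqref{exact}. Since there are no point masses,
\begin{equation}\label{massint}
 P_i(t)\le c_i\int_t^\infty e^{-h_i(s-t)}\av u_{i+1}^{q_i}(s)\dd s .
\end{equation}
For $t\ge1$, estimate \eqref{split} becomes
\begin{equation}\label{filter}
 \bar u_i(t)\le Ce^{-\alpha_it}+C\int_0^te^{-\alpha_i(t-s)}P_i(s)^{1/a_i}\dd s
 +C\sup_{|s-t|\le1}\bar u_{i+1}(s)^{q_i/a_i}.
\end{equation}
By Proposition~\ref{scale}, each $\bar u_i$ is bounded, and $\bar u_i\to0$ for
$i\in I$. Backward induction with \eqref{massint} and \eqref{filter} gives
$\bar u_i\to0$ for all $i$.

\subsection{An envelope of the critical masses}

\begin{lemma}\label{dichotomy}
Either the singularity is removable or, for all large $t$ and all $i$,
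\begin{equation}\label{slow}
 J>0,\qquad \bar u_i\le CJ^{\beta_i},\qquad 0\le-J'\le CJ^2\quad\text{a.e.}
\end{equation}
In the second case $J\ge c/t$, $J(t+s)/J(t)\to1$ locally uniformly in $s$, and
every $w_i$ tends to infinity at $0$.
\end{lemma}
\begin{proof}
\emph{The envelope bound.} Fix $\delta>0$ with $\delta\beta_i<\alpha_i$ for all
$i$, and set
\[
 E(t)=e^{-\delta t}\max\Bigl\{1,\max_{0\le s\le t}e^{\delta s}J(s)\Bigr\}.
\]
Then $E\ge J$, $E$ is nonincreasing, and $e^{\delta t}E$ is nondecreasing. These
three properties also hold for $E+\eps$, $\eps>0$. The numbers
$H_i=\sup_{t\ge0}\bar u_i^{1/\beta_i}/(E+\eps)$ are finite.

If $i\notin I$, then $q_i/a_i=\beta_i/\beta_{i+1}$, and \eqref{massint} gives
$P_i^{1/a_i}\le(H_{i+1}(E+\eps))^{\beta_i}$. Thus \eqref{filter} yields
$H_i\le C+CH_{i+1}$. If $i\in I$, then $P_i^{1/a_i}\le E^{\beta_i}$ and
$q_i/a_i>\beta_i/\beta_{i+1}$. Since $\bar u_{i+1}\to0$, \eqref{filter} yields
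$H_i\le C_\eta+\eta H_{i+1}$ for each $\eta>0$. Bounded ranges of $t$ are covered
by $E\ge e^{-\delta t}$, so these constants do not depend on $\eps$. Take $\eta$
small, go once around the cycle, and let $\eps\to0$. With \eqref{mass} we obtain
\begin{equation}\label{env}
 \bar u_i\le CE^{\beta_i}\quad\text{for all }i,\qquad
 0\le-P_i'\le CE^{\rho_i+1}\quad\text{for }i\in I.
\end{equation}

\smallskip\noindent\emph{The removable case.} Suppose that $e^{\delta t}J$ is
bounded. By \eqref{env}, $w_i\le C|x|^{-\tau\alpha_i}$ for all $i$ and some
$\tau\in[0,1)$. Then $f_i\le C|x|^{-\tau(a_i\alpha_i+\ell_i)}$. By \eqref{split},
$\tau$ may be replaced by any nonnegative number larger than
$\tau-(1-\tau)\min_i\ell_i/(a_i\alpha_i)$. After finitely many steps $\tau=0$.
The densities are then bounded and the extensions are continuous.

\smallskip\noindent\emph{The singular case.} Otherwise $J(t_0)=E(t_0)$ for
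arbitrarily large $t_0$. Where $J>E/2$, \eqref{env} shows that $J$ is locally
Lipschitz and $-J'\le C_*J^2$, with a fixed $C_*$. Choose $t_0$ as above with
$C_*J(t_0)<\delta$. On the maximal interval $[t_0,t_1)$ where $J>E/2$, the function
$e^{\delta t}J$ increases, so $J=E$ there. By continuity $t_1=\infty$. This proves
\eqref{slow}. The other statements on $J$ follow because $1/J$ is Lipschitz and
tends to infinity.

\smallskip\noindent\emph{Divergence of each component.} We claim that if $P_j$
decays exponentially, so does $P_{j-1}$. Fix $0<s<\min\{q_{j-1},n/\kappa_j\}$ and
let $r=e^{-t}$. On $r/e\le|x|\le r$, the last term of \eqref{split} for $w_j$ is at
most $C\W_j^\infty(\mu_j|_{B_{2r}})$. By Lemma~\ref{hedberg}, its $L^s$ mean on
this annulus is at most
\[
 Cr^{-\kappa_j}\mu_j(B_{2r})^{1/a_j}\le Cr^{-\alpha_j}P_j(t-1)^{1/a_j}.
\]
The other two terms, multiplied by $r^{\alpha_j}$, decay exponentially in $t$.
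Hence so does $\int_t^{t+1}\av u_j^s$. As $u_j$ is bounded, \eqref{massint} proves
the claim. If $w_j(0)<\infty$, then (P2) gives $\mu_j(B_r)\le Cr^{a_j\kappa_j}$,
that is, $P_j\le Ce^{-a_j\alpha_jt}$. All $P_i$ then decay exponentially, which
contradicts $J\ge c/t$.
\end{proof}

\subsection{Elimination of the noncritical components}

\begin{proposition}\label{profile}
In the nonremovable case, uniformly in $\theta$,
\begin{equation}\label{expansion}
 u_j(t,\theta)\le P_\hj(t)^{\beta_j/\rho_\hj}+o(J(t)^{\beta_j}).
\end{equation}
Equality holds for $j\in I$, and for all $j$ if the system is exact. Moreover,
\begin{equation}\label{reduced}
 0\le-P_i'\le\rho_iP_{i^+}^{m_i}+o(J^{\rho_i+1})\qquad(i\in I),
\end{equation}
with equality on the right if the system is exact.
\end{proposition}
\begin{proof}
It suffices to prove \eqref{expansion} along sequences $t_k\to\infty$ such that
$P_i(t_k)^{1/\rho_i}/J(t_k)\to y_i$ for $i\in I$. Put $y_j=y_\hj$,
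$r_k=e^{-t_k}$, and
\[
 W_{j,k}(x)=K_j^{-1}J(t_k)^{-\beta_j}r_k^{\alpha_j}w_j(r_kx).
\]
By Lemma~\ref{dichotomy}, locally uniformly in $x\ne0$,
\begin{equation}\label{global}
 |x|^{\alpha_j}W_{j,k}(x)\le C+o(1),
\end{equation}
where $C$ does not depend on the compact set. For $i\in I$ we have
$\Q_i[W_{i,k}]\le CJ(t_k)W_{i+1,k}^{q_i}\to0$ on compact annuli, and
$\mu[W_{i,k}](B_1)\to\omega d_i\kappa_i^{a_i}y_i^{\rho_i}$. Lemma~\ref{tangent}
gives $|x|^{\alpha_i}W_{i,k}\to y_i^{\beta_i}$ locally uniformly.

We proceed backwards. Let $j\notin I$ and assume that
$|x|^{\alpha_{j+1}}W_{j+1,k}\le y_{j+1}^{\beta_{j+1}}+o(1)$ locally uniformly, with
equality in the exact case. Drop the index $j$ and put $B=y_j^{\beta_j}$. By
\eqref{constants},
\begin{equation}\label{source}
 \Q[W_k]\le dh\alpha^a(B^a+o(1))|x|^{h-n},
\end{equation}
again with equality in the exact case.

\smallskip\noindent\emph{Upper barrier.} For $\eps>0$ let
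\[
 V^+(r)=\eps+\alpha\int_r^\infty
 \bigl((B^a+\eps)s^h+\eps\bigr)^{1/a}s^{-\kappa-1}\dd s .
\]
By (P6), $\Q[V^+]=dh\alpha^a(B^a+\eps)r^{h-n}$. Also
$V^+\ge\eps+c_\eps r^{-\kappa}$. Since $0<\alpha<\kappa$, \eqref{global} gives
$W_k\le V^+$ on the spheres of radii $1/R$ and $R$, for large $R$ and then large
$k$. By (P3) and \eqref{source}, the same holds between the spheres. As $\eps\to0$,
$V^+\to Br^{-\alpha}$ locally uniformly. Hence $|x|^\alpha W_k\le B+o(1)$.

\smallskip\noindent\emph{Lower barrier in the exact case.} We may assume $B>0$.
For $0<\eps<B^a$ and large $R$ let
\[
 V^-(r)=\alpha\int_r^R\bigl((B^a-\eps)s^h-\eps\bigr)_+^{1/a}s^{-\kappa-1}\dd s .
\]
This function is constant on some interval $(0,s_0]$. For large $k$,
$\Q[V^-]\le\Q[W_k]$ on $s_0/2\le|x|\le R$. So $V^--W_k$ attains its maximum over
this annulus on the boundary. The function $W_k$ is superharmonic in $B_{s_0}$ and
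has positive density. The strong minimum principle therefore gives
$\min_{|x|=s_0/2}W_k>\min_{|x|=s_0}W_k$, which excludes the inner sphere. On the
outer sphere $V^-=0$. Thus $W_k\ge V^-$ on the annulus. Letting $R\to\infty$ and
$\eps\to0$ gives $|x|^\alpha W_k\ge B-o(1)$.

This completes the induction, and $|x|=1$ gives \eqref{expansion}. Inserting it in
\eqref{mass} and using $q_i\beta_{i+1}=\rho_i+1$ gives \eqref{reduced}.
\end{proof}

\section{The sharp joint constraint}\label{sec:constraint}

\subsection{The blow-up time}

Inequalities between vectors are componentwise. On $\mathcal O$ put
\[
 S_\lambda A=(\lambda^{\rho_i}A_i)_{i\in I},\qquad
 \|A\|=\max_{i\in I}A_i^{1/\rho_i},\qquad \one=(1,\dots,1).
\]
Some $m_i$ may be less than $1$, so \eqref{flow} need not be Lipschitz on the
boundary of $\mathcal O$.

\begin{lemma}\label{time}
For $A\in\mathcal O$, system \eqref{flow} has a unique maximal nonnegative
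solution $X(s;A)$ starting at $A$. Its components increase strictly and tend to
infinity at a finite time $T(A)$. Both $X$ and $T$ are continuous, $T$ is
nonincreasing, and
\begin{equation}\label{homog}
 T(S_\lambda A)=T(A)/\lambda,\qquad 1\le\|A\|\,T(A)\le C.
\end{equation}
If $Y\ge0$ is absolutely continuous, $\dot Y_i\le\rho_iY_{i^+}^{m_i}$ and
$Y(0)\le A$, then $Y(s)\le X(s;A)$ as long as both are defined.
\end{lemma}
\begin{proof}
Peano's theorem gives a solution $X$. If $X_{i^+}>0$ for $s>0$, then $X_i$
increases strictly. Going around the cycle, all components do. For $Y$ as in the
statement, every component of $X(s+\eps)-Y(s)$ is positive at $s=0$. These
components are nondecreasing as long as all of them are positive, so they stay
positive. Letting $\eps\to0$ proves the comparison. Uniqueness and the
monotonicity of $T$ follow.

The curves $S_{1/(\tau-s)}\one$ solve \eqref{flow}. Since $X(\eps)$ lies above
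$S_{1/\tau}\one$ for large $\tau$, we have $T(A)<\infty$. Since
$A\le S_{\|A\|}\one$, we have $T(A)\ge1/\|A\|$. If $X_{i^+}$ is bounded on
$[0,T(A))$, so is $X_i$. Hence all components blow up. The scaling law follows by
substitution.

Let $A^k\to A$. For small $\eps>0$, eventually $A^k\le X(\eps;A)$. So
$\liminf T(A^k)\ge T(A)$, and the solutions $X(\cdot\,;A^k)$ are eventually bounded
on each compact subinterval of $[0,T(A))$. By compactness and uniqueness they
converge to $X(\cdot\,;A)$. In particular $X(\eps;A^k)\ge A$ eventually, whence
$T(A^k)\le T(A)+\eps$. Thus $T$ is continuous, and is bounded on the compact set
$\{\|A\|=1\}$.
\end{proof}

\subsection{Application to the source masses}

\begin{lemma}\label{clock}
In the setting of Proposition~\ref{profile}, let $P=(P_i)_{i\in I}$ and
$\Theta=T(P)$. Then $\limsup_{t\to\infty}\Theta(t)/t\le1$. If the system is exact,
$\Theta(t)/t\to1$.
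\end{lemma}
\begin{proof}
The function $\Theta$ is nondecreasing, and $\Theta\asymp1/J=O(t)$. We claim that,
uniformly for $0\le s\le1$,
\begin{equation}\label{step}
 \Theta(t+s\Theta(t))\le(1+s+o(1))\Theta(t),
\end{equation}
with equality in the exact case. Given $t_k\to\infty$, set
$Y^k(s)=S_{\Theta(t_k)}P(t_k+s\Theta(t_k))$. Since $1/J$ is Lipschitz,
$\|Y^k\|\asymp1$ on $[0,1]$. By \eqref{reduced}, a subsequence converges uniformly
to a Lipschitz curve $Y$ with $T(Y(0))=1$ and $-\dot Y_i\le\rho_iY_{i^+}^{m_i}$.
If $T(Y(s))>s$, reversing time in Lemma~\ref{time} gives $Y(0)\le X(s;Y(s))$.
In all cases, therefore, $T(Y(s))\le1+s$. In the exact case the reversed curve
solves \eqref{flow}, and $T(Y(s))=1+s$. Continuity of $T$ proves \eqref{step}.

Given $\eps>0$, take $\tau_0$ large and put $\tau_{k+1}=\tau_k+\Theta(\tau_k)$.
Summing \eqref{step} gives, for $\tau_k\le t\le\tau_{k+1}$,
\[
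 \Theta(t)-\Theta(\tau_0)-(t-\tau_0)\le\eps\tau_{k+1}\le C\eps t .
\]
In the exact case the same bound holds for the absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except sharpness]
Proposition~\ref{scale}(b) gives the first two assertions, and
Lemma~\ref{dichotomy} gives the three types. We have
$\sum_IU_i^{s/\beta_i}=t^s\sum_Iu_i^{s/\beta_i}$. This is asymptotically radial in
case (i) by continuity and positivity of the $w_i$, and in case (ii) because
$u_i\to b_i/K_i$. In case (iii), Proposition~\ref{profile} gives
$\sum_Iu_i^{s/\beta_i}=\sum_IP_i^{s/\rho_i}+o(J^s)$, with the same conclusion.
It also gives \eqref{slaved}.

In case (iii), the vectors $S_{1/J}(u_i^{a_i})_{i\in I}$ and $S_{1/J}P$ differ by
$o(1)$, and the second lies in $\{\|A\|=1\}$. By continuity and \eqref{homog},
\begin{equation}\label{TU}
 T\bigl((U_i^{a_i})_{i\in I}\bigr)=(1+o(1))\,\Theta(t)/t .
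\end{equation}
Lemma~\ref{clock} now proves \eqref{constraint}. By \eqref{homog} this implies the
first bound in \eqref{bounds}, and finite cluster points lie in $\mathcal D$.

Suppose that $\limsup U_{i_0}<1$ for some $i_0\in I$. If
$\bar u_{j+1}=O(t^{-\beta_{j+1}})$, then \eqref{massint} and \eqref{filter} give
$P_j=O(t^{-\rho_j})$ and $\bar u_j=O(t^{-\beta_j})$. Going around the cycle, we get
$J=O(1/t)$. So for $i\in I$ the numbers
$M_i=\limsup t^{\rho_i}P_i=\limsup U_i^{a_i}$ are finite. Integrating
\eqref{reduced} over $(t,\infty)$ gives $M_i\le M_{i^+}^{m_i}$. Since
$\prod m_i>1$ and $M_{i_0}<1$, all $M_i$ vanish. This contradicts the first bound
in \eqref{bounds} and proves the second.

Finally, let $\nu=2$ and suppose $\limsup\min_IU_i<1$. By the first bound, the two
functions $U_i$ are never equal in a small punctured ball. By connectedness the
same one is the smaller throughout, which contradicts the second bound.
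\end{proof}

\section{Radial constructions}\label{sec:radial}

\subsection{Solutions with prescribed critical masses}

Let $P_i$, $i\in I$, be positive, continuous and nonincreasing on $[t_0,\infty)$,
with limit zero. Extend them as constants for $t\le t_0$. Going backwards from
each critical index, define
\begin{equation}\label{build}
 \begin{aligned}
 u_j(t)&=\alpha_j\int_0^\infty e^{-\alpha_js}P_j(t-s)^{1/a_j}\dd s
 &&\text{for all }j,\\
 P_j(t)&=h_j\int_0^\infty e^{-h_js}u_{j+1}(t+s)^{q_j}\dd s&&\text{for }j\notin I.
 \end{aligned}
\end{equation}
The function $w_j(r)=K_jr^{-\alpha_j}u_j(L(r))$ has flux
$(\alpha_jK_j)^{a_j}e^{-h_jt}P_j(t)$, where $t=L(r)$. If the given $P_i$ are $C^1$
for $t>t_0$, then (P6) and \eqref{constants} give, for $r<e^{-t_0}$,
\begin{equation}\label{ratio}
 \Q_j[w_j]=w_{j+1}^{q_j}\quad(j\notin I),\qquad
 \Q_i[w_i]=\frac{-P_i'}{\rho_iu_{i+1}^{q_i}}\,w_{i+1}^{q_i}\quad(i\in I).
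\end{equation}
Since $u_j\to0$, (P2) excludes point masses. The $P_j$ are therefore the
normalized masses of Section~\ref{sec:mass}.

\begin{lemma}\label{tracking}
Fix $t$, and let $\eps>0$ be small. If $P_i(t+s)\ge e^{-\eps|s|}P_i(t)$ for all
$s\in\R$ and $i\in I$, then $u_j(t)\ge(1-C\eps)P_\hj(t)^{\beta_j/\rho_\hj}$ for
all $j$. If $P_i(t+s)\le e^{\eps|s|}P_i(t)$ for all such $s$ and $i$, then
$u_j(t)\le(1+C\eps)P_\hj(t)^{\beta_j/\rho_\hj}$. The constant $C$ and the
admissible range of $\eps$ depend only on the operators and powers.
\end{lemma}
\begin{proof}
In terms of $P_j^{1/\rho_j}$ and $u_j^{1/\beta_j}$, each step of \eqref{build}
replaces a function $g$ by a power mean of its translates, with an exponential
probability weight. If $g(t+s)\ge Be^{-\eps'|s|}$ for all $s$, the new function
satisfies the same bound with $(1-C\eps')B$ in place of $B$. For small $\eps'$,
an upper bound $Be^{\eps'|s|}$ is likewise preserved with $(1+C\eps')B$. Take
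$\eps'=\eps/\min_I\rho_i$ and apply this at most $2N$ times.
\end{proof}

\subsection{Realization of the cluster region}

\begin{proof}[Proof of the last assertion of Theorem~\ref{main}]
By Lemma~\ref{time}, there are $A^k\in(0,\infty)^I$ with $T(A^k)<1$ that accumulate
at every point of $\{T\le1\}$. Fix $\lambda_k\in(T(A^k),1)$. Choose small
$\eps_k\downarrow0$ with $\lambda_k\le(1-C\eps_k)^{q_i}$ for all $i$, where $C$ is
the constant of Lemma~\ref{tracking}. Starting from $t_0=0$ and $P(0)=\one$, we
construct $P$ on successive intervals $[t_{k-1},t_k]$ so that
\begin{equation}\label{stage}
 0\le-P_i'\le\min\{\lambda_k\rho_iP_{i^+}^{m_i},\ \eps_kP_i\},\qquad
 |S_{t_k}P(t_k)-A^k|<1/k .
\end{equation}

Write $\lambda=\lambda_k$. The curve $Z(\tau)=X(\lambda(1-\tau);A^k)$ blows up in
every component as $\tau$ decreases to $1-T(A^k)/\lambda>0$. So
$Z(\tau_1)\ge S_{1/(\lambda\tau_1)}\one$ for some $\tau_1\in(0,1)$. For
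$0<\tau<\tau_1$ redefine
\[
 Z_i(\tau)=\max\{Z_i(\tau_1),(\lambda\tau)^{-\rho_i}\}.
\]
Then $Z$ is continuous and piecewise smooth on $(0,1]$, equals
$S_{1/(\lambda\tau)}\one$ near $0$, and for some constant $C_k$ satisfies
\[
 Z(1)=A^k,\qquad 0\le-Z_i'\le\lambda\rho_iZ_{i^+}^{m_i},\qquad
 -\tau Z_i'\le C_kZ_i .
\]
Choose $M\ge C_k/\eps_k$ with $S_{1/(\lambda M)}\one\le P(t_{k-1})/2$. Move $P$
along a segment to $S_{1/(\lambda M)}\one$, slowly enough to respect the
differential inequalities in \eqref{stage}, and call the arrival time $t'$. For
large $R$ continue with
\[
 P(t)=S_{1/R}Z\bigl((t-t'+M)/R\bigr),\qquad t'\le t\le t'-M+R .
\]
This joins continuously and satisfies the same inequalities. Now make a smooth
change of time, with speed in $[0,1]$ and total delay at most $1$, that brings $P$
to rest at both ends of the stage and at its finitely many corners. The
inequalities persist and $P$ becomes smooth. The stage ends at $t_k=R+O(1)$ with
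$P(t_k)=S_{1/R}A^k$. So \eqref{stage} and $t_k>k$ hold once $R$ is large.

On $[t_{k-1},t_k]$, the first hypothesis of Lemma~\ref{tracking} holds with
$\eps_k$. Hence $-P_i'\le\rho_iu_{i+1}^{q_i}$, and \eqref{ratio} gives a smooth
radial solution of \eqref{upper}. It has no point masses. It is unbounded, since
$u_i\ge P_i^{1/a_i}$ and $P_i'/P_i\to0$ for $i\in I$. By
Proposition~\ref{profile} and \eqref{stage}, every point of $\mathcal D$ is a
cluster point.
\end{proof}

\subsection{Exact solutions with a prescribed profile}

In the variables $s=\log t$ and $Y=S_tP$, the equations
$-P_i'=\rho_iP_{i^+}^{m_i}$ become
\begin{equation}\label{limit}
 Y_i'=\rho_i(Y_i-Y_{i^+}^{m_i}),\qquad i\in I.
\end{equation}
Since $\prod m_i>1$, the only positive equilibrium is $\one$.

\begin{proposition}\label{shadow}
Let $Y$ be a positive periodic solution of \eqref{limit}, possibly constant. Then
\eqref{exact} has a smooth radial solution with
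$U_j=Y_\hj(\log L)^{\beta_j/\rho_\hj}+O(L^{-\eta})$ for all $j$ and some $\eta>0$.
\end{proposition}
\begin{proof}
Put $z_i=Y_{i^+}^{m_i}/Y_i$ and
$(\mathcal A(s)\xi)_i=\rho_iz_i(s)(\xi_i-m_i\xi_{i^+})$. Choose
$\eta\in(0,\frac12)$ so that $\xi'=(\mathcal A+\eta)\xi$ has no Floquet multiplier
of modulus one. By Floquet theory, $\xi'=\mathcal A\xi$ then has a Green function
on $\R$ with
\[
 |G(s,s')|\le Ce^{-\eta(s-s')-c|s-s'|}.
\]
Let $\mathcal K$ be the set of $\xi:[s_0,\infty)\to\R^I$ with
$|\xi(s)|\le e^{-\eta s}$ and Lipschitz constant at most
$\min_{i,s}\rho_iz_i(s)$. It is convex, and compact for locally uniform
convergence. Constants below do not depend on $\xi\in\mathcal K$ or on large $s_0$.

For $t=e^s\ge e^{s_0}$ set $P_i(t)=t^{-\rho_i}Y_i(s)e^{\xi_i(s)}$, and define
$u_j$ by \eqref{build}. We have $0\le-tP_i'/P_i=\rho_iz_i-\xi_i'\le C$.
Considering $\tau\ge-t/2$ and $\tau<-t/2$ separately, we find
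\[
 \bigl|\log\bigl(P_i(t+\tau)/P_i(t)\bigr)\bigr|\le C|\tau|\,t^{-1}\log t
 \qquad(\tau\in\R).
\]
By Lemma~\ref{tracking}, $u_{i+1}^{q_i}=P_{i^+}^{m_i}(1+\mathcal E_i[\xi])$ with
$|\mathcal E_i[\xi]|\le Cse^{-s}$. The equations $-P_i'=\rho_iu_{i+1}^{q_i}$
therefore read
\[
 \xi_i'=\rho_iz_i\bigl(1-e^{m_i\xi_{i^+}-\xi_i}(1+\mathcal E_i[\xi])\bigr)
 =(\mathcal A\xi)_i+\mathcal R_i[\xi],\qquad
 |\mathcal R[\xi]|\le Ce^{-2\eta s}.
\]
The function $\tilde\xi(s)=\int_{s_0}^\infty G(s,s')\mathcal R[\xi](s')\dd s'$
solves $\tilde\xi'=\mathcal A\tilde\xi+\mathcal R[\xi]$, and
$|\tilde\xi|+|\tilde\xi'|\le Ce^{-\eta s_0}e^{-\eta s}$. For large $s_0$, the map
$\xi\mapsto\tilde\xi$ sends $\mathcal K$ into itself. It is continuous by
dominated convergence, so the Schauder--Tychonoff theorem gives a fixed point,
which is $C^1$.

By \eqref{ratio} we obtain an exact radial solution near $0$. It is smooth because
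the positive functions $u_j,P_j$ solve a smooth autonomous system.
Lemma~\ref{tracking} gives the asymptotics. A dilation moves the solution to
$B_1\setminus\{0\}$ and changes the asymptotics only by $O(1/L)$.
\end{proof}

The choice $Y=\one$ gives the existence statement of Theorem~\ref{universal}.
This solution attains equality in all the bounds of Theorem~\ref{main}(iii), so
the proof of that theorem is complete.

\section{Exact asymptotics and periodic profiles}\label{sec:exact}

The set $\Sigma=\{T=1\}$ is compact. For $A\in\Sigma$ and $s\ge0$ put
\[
 \Psi_s(A)=S_{e^{-s}}X(1-e^{-s};A).
\]
By Lemma~\ref{time}, this is the unique solution of \eqref{limit} run backwards
from $A$, and it stays in $\Sigma$. The set $\Sigma_1=\Psi_1(\Sigma)$ is a compact
subset of $(0,\infty)^I$. Every solution $Y:\R\to\Sigma$ of \eqref{limit} lies in
$\Sigma_1$.

\subsection{The common leading term}

\begin{lemma}\label{rigid}
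Under \eqref{spectral}, the only solution $Y:\R\to\Sigma$ of \eqref{limit} is
$\one$.
\end{lemma}
\begin{proof}
Put $z_i=Y_{i^+}^{m_i}/Y_i$ and $g_i=1/(1+\rho_i)$. The $z_i$ stay in a compact
subset of $(0,\infty)$, and \eqref{limit} gives
\begin{equation}\label{LV}
 g_i(\log z_i)'=g_i+(1-g_i)z_i-z_{i^+}.
\end{equation}
With sums over $I$, define $g=\sum g_i$, $\bar z=g^{-1}\sum g_iz_i$,
$v=z-\bar z\one$, and
\[
 \mathcal B(\xi)=\sum\bigl((1-g_i)\xi_i^2-\xi_i\xi_{i^+}\bigr),\qquad
 V=g\log\bar z-\sum g_i\log z_i .
\]
By concavity $V\ge0$, with equality exactly when $v=0$. Since $\sum g_iv_i=0$,
\begin{equation}\label{orth}
 \mathcal B(v+c\one)=\mathcal B(v)-gc^2\qquad(c\in\R).
\end{equation}
Summing \eqref{LV}, with and without the factor $z_i$, gives
$g\bar z'=g\bar z+\mathcal B(z)$ and $\sum g_i(\log z_i)'=g(1-\bar z)$. Hence
\begin{equation}\label{lyap}
 \bar z'=\bar z(1-\bar z)+\mathcal B(v)/g,\qquad V'=\mathcal B(v)/\bar z .
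\end{equation}

We show that $v\equiv0$. This is trivial for $\nu=1$, so let $\nu\ge2$ and
$\chi=\cos(2\pi/\nu)$. Condition \eqref{spectral} gives $1-g_i\ge\chi$ for all $i$.
Let $\bar v$ be the arithmetic mean of the $v_i$ and $\xi=v-\bar v\one$. By
\eqref{orth},
\begin{equation}\label{three}
 \mathcal B(v)=g\bar v^2+\sum(1-g_i-\chi)\xi_i^2
 +\Bigl(\chi|\xi|^2-\sum\xi_i\xi_{i^+}\Bigr).
\end{equation}
By discrete Fourier expansion, the last term is nonnegative and vanishes only
when $\xi$ has no frequencies other than $\pm1$. Thus $V$ is nondecreasing.

Take a limit of translates $Y(s_k+\cdot)$ with $s_k\to\infty$. On this solution
$V$ is constant, equal to its supremum along $Y$. So the three terms in
\eqref{three} vanish identically on it. By \eqref{LV} and \eqref{lyap}, its
functions $x_i=v_i/\bar z$ satisfy
\begin{equation}\label{xeq}
 x_i'=\bar z\,(1+x_i)\bigl(\rho_ix_i-(\rho_i+1)x_{i^+}\bigr).
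\end{equation}
If $1-g_i>\chi$ for some $i$, then $x_i\equiv0$. Equation \eqref{xeq} gives
$x_{i^+}\equiv0$, and so on around the cycle. Otherwise all $\rho_i$ equal one
number $\rho$, and $\chi>0$, so $\nu\ge5$. Label $I$ by $l\in\mathbb Z/\nu\mathbb Z$
in cyclic order and put $\zeta=e^{2\pi\mathrm i/\nu}$. Then
$x_l=\operatorname{Re}(A(s)\zeta^l)$. The frequencies $0,\pm1,\pm2$ are distinct
modulo $\nu$. Comparing the coefficients of $\zeta^{2l}$ in \eqref{xeq} gives
$(\rho-(\rho+1)\zeta)A^2=0$, so $A=0$.

In both cases $V=0$ on the limiting solution. Hence $V\equiv0$ and $v\equiv0$ along
$Y$. Now $\bar z'=\bar z(1-\bar z)$ on $\R$, and $\bar z$ stays in a compact subset
of $(0,\infty)$. So $\bar z\equiv1$, and $Y$ is the equilibrium $\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
If $b_{i+1}>0$, then (P2) gives
$w_{i+1}\ge c|x|^{-\kappa_{i+1}}\ge c|x|^{-\alpha_{i+1}}$ near $0$. The last bound
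implies $f_i\ge c|x|^{h_i-n}$, and then $w_i\ge c|x|^{-\alpha_i}$ by (P2).
Continuing backwards, we reach a critical index whose density is not integrable.
This contradicts (P1), so all point masses vanish.

For a nonremovable solution put $Y(s)=S_tP(t)$, where $t=e^s$. By
Lemma~\ref{clock}, $T(Y(s))\to1$. Thus $J\asymp1/t$, and \eqref{TU} gives the
assertion on $T$. By Proposition~\ref{profile}, $Y$ solves \eqref{limit} up to
$o(1)$, and $U_j=Y_\hj^{\beta_j/\rho_\hj}+o(1)$ uniformly in direction. Any
sequence of translates $Y(s_k+\cdot)$ with $s_k\to\infty$ therefore has a
subsequence converging to a solution $\R\to\Sigma$ of \eqref{limit}. Such solutions
lie in $\Sigma_1$, so $U_j\asymp1$. Under \eqref{spectral}, Lemma~\ref{rigid} gives
$U_j\to1$.
\end{proof}

\subsection{Oscillation beyond the threshold}

We use the following consequence of the main theorem of~\cite{MPS}. Consider a
$C^1$ cyclic system $\dot Y_l=F_l(Y_l,Y_{l+1})$ on an open convex set, with
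$\partial F_l/\partial Y_{l+1}>0$. If a forward orbit has compact closure in this
set and its limit set contains no equilibrium, then that limit set is a
nonconstant periodic orbit.

\begin{proof}[Proof of Theorem~\ref{periodic}]
Label $I$ by $l\in\mathbb Z/\nu\mathbb Z$, and put $\rho=\rho_l$, $m=1+1/\rho$ and
$\zeta=e^{2\pi\mathrm i/\nu}$. The curves $\Psi_s(A)$ solve
$\dot Y_l=\rho(Y_{l+1}^m-Y_l)$ and lie in $\Sigma_1$ for $s\ge1$. We look for one
that stays away from $\one$, by counting sign changes as in~\cite{MPS}.

Let $\mathcal C$ be the closed cone of vectors $v\in\R^\nu$ that are nonnegative on
some arc of the cycle and nonpositive on its complement. The arc may be empty or
the whole cycle. Replacing one coordinate $v_l$ by $v_l+\eps v_{l+1}$, with
$\eps\ge0$, preserves $\mathcal C$. Indeed, if $l$ and $l+1$ belong to the same one
of the two arcs, the sign is kept. Otherwise $l$ is an endpoint and may be
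assigned to either arc.

The difference $v=\Psi_s(A)-\one$ solves $\dot v_l=\varphi_l(s)v_{l+1}-\rho v_l$,
with continuous $\varphi_l\ge0$. The evolution operator of this linear system is a
limit of products of the above operations and positive scalars. So it preserves
$\mathcal C$. Take the point $A\in\Sigma$ on the first coordinate axis. Then
$v(0)\in\mathcal C\setminus\{0\}$, and $v(s)\in\mathcal C$ for all $s\ge0$.

Put $\hat v_0=\sum v_l$, $\hat v_1=\sum v_l\zeta^{-l}$ and
$H=|\hat v_0|^2+|\hat v_1|^2$. For any arc, some real affine function $\phi$ on the
plane is positive at the points $\zeta^l$ of the arc and negative at the others.
If $v\in\mathcal C$ and $H=0$, then $\sum v_l\phi(\zeta^l)=0$, which forces $v=0$.
By compactness, $H\asymp|v|^2$ on $\mathcal C$.

For small $v$ we have $\dot v_l=(\rho+1)v_{l+1}-\rho v_l+O(|v|^2)$. Therefore
\[
 \dot H=2|\hat v_0|^2
 +2\Bigl((\rho+1)\cos\frac{2\pi}\nu-\rho\Bigr)|\hat v_1|^2+O(|v|^3).
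\]
The bracket is positive because \eqref{spectral} fails. Along our orbit,
$\dot H>0$ whenever $H$ is small and positive. Since $H(0)>0$, the orbit stays away
from $\one$.

By~\cite{MPS}, its limit set is a nonconstant periodic orbit in $(0,\infty)^\nu$.
Reversing time gives a periodic solution $Y$ of \eqref{limit}. If one $Y_l$ were
constant, then so would be $Y_{l+1}$, and hence all components. So every
$\Phi_j=Y_\hj^{\beta_j/\rho}$ is nonconstant, and Proposition~\ref{shadow}
completes the proof.
\end{proof}

\end{document}
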